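\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\PX}{\mathcal P(\mathcal X)}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{A short proof of the scaling limit\\ for continuous opinion dynamics systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Como and Fagnani according to which the
empirical opinion distribution of a gossip model concentrates, exponentially
fast in the population size $n$, around the unique solution of a measure-valued
differential equation. The argument rests on one property of the mean-field
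flow: it maps a random perturbation of size $r$ and bias $r^2$, both in total
variation, to another one, with $r$ replaced by $e^tr$. No regularity of the
interaction kernel is used, so that the Deffuant--Weisbuch model is covered, and
the bound $\exp(-K\eps^3n)$ on the probability of an $\eps$-deviation is improved
to $\exp(-K\eps^2n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we give an elementary proof of the scaling limit for gossip
models established by Como and Fagnani \cite[Theorem~1]{CF}. In a typical model
of this kind, each of $n$ agents holds an opinion in $\R^d$. At random times, an
agent with opinion $x$ learns the opinion $y$ of a random agent and moves to
$x+\omega(x,y)(y-x)$. For instance, the Deffuant--Weisbuch model \cite{Deffuant}
corresponds to the weight
\begin{equation}\label{eq:DW}
\omega(x,y)=\omega_0\mathbf 1_{\{|x-y|\le R\}},\qquad \omega_0\in(0,1),\ R>0.
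\end{equation}
The theorem of \cite{CF} says that the mean-field ordinary differential equation
(ODE) of such a system is well posed. It also says that, on a bounded opinion set
and a finite time interval, the empirical distribution of the opinions reaches
Kantorovich--Wasserstein distance $\eps$ from the solution with probability at
most $\exp(-K\eps^3n)$. For this second part the interaction is assumed to be
Lipschitz continuous, which excludes (\ref{eq:DW}).

The proof in \cite{CF} obtains well-posedness in total variation, and then
develops a second stability theory in the Kantorovich--Wasserstein distance. This
is combined with Sanov's theorem for the initial opinions, a finite net of
Lipschitz test functions, a martingale estimate on blocks of updates, and an
induction over the blocks.

We shall see that the total variation estimates alone suffice. The empirical
distribution and its limit may well be mutually singular, so they cannot be
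compared directly in this norm. However, they are joined by $O(n)$ steps, each of
which draws one initial opinion or performs one update, and has size $O(1/n)$ and
bias $O(1/n^2)$. After stating the result in Section~\ref{sec:setting}, we show
in Section~\ref{sec:ODE} that the flow of the ODE preserves these two orders of
magnitude, simply because the ODE is quadratic. In Section~\ref{sec:conc} the
steps are summed with Hoeffding's lemma. The geometry of the opinion set enters
only at the very end, through a finite partition.

We close this introduction with an account of related work. The shortest route we
know to results of this type is the martingale-and-Gronwall argument that goes
back to Kurtz \cite{Kurtz}; see \cite{DN,Warnke} for exponential bounds in finite
dimension. Transposed to the present setting, it would avoid the blocks of
\cite{CF}. It would still require Kantorovich duality, the Wasserstein--Lipschitz
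estimate for the drift, the net of test functions and a separate bound for the
initial opinions, none of which is needed below. For discontinuous interactions,
convergence to the mean-field limit has been proved by coupling and random tree
techniques: see Graham and M\'el\'eard \cite{GM}, G\'omez-Serrano, Graham and Le
Boudec \cite{GGL} for the Deffuant--Weisbuch model, and Mach, Sturm and Swart
\cite{MSS}, who obtain convergence in probability for measurable update rules.

Two ideas in our proof are borrowed. The first is to transport local errors along
the limit flow and sum them. Del Moral and Rio \cite{DR}, whose work is the
closest to ours in method, use it to prove concentration for discrete-generation
particle models; see also \cite{Kolokoltsov,MMW}. The second is to reveal the
initial sample one point at a time, so that each step is small in total
variation. We take it from Jourdain and Tse \cite{JT}, who use it for central
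limit theorems. These works rely on expansions involving derivatives with respect
to the measure. Our contribution is to replace that calculus by
Lemma~\ref{lem:flow}, and to treat the initial sample and the dynamics as one
sequence. The fixed point argument for well-posedness is classical: the integral
form we use goes back to Wild \cite{Wild}, and total variation stability can be
found, for example, in \cite{MSS}.

\section{Problem setting and main result}\label{sec:setting}

This section recalls the model of \cite{CF} and states the theorem.

We first fix some notation. The opinion set $\X\subseteq\R^d$ is nonempty and
open. The finite signed Borel measures on $\X$ form a Banach space under the
total variation norm
$\|\nu\|=\sup\{\langle\nu,\varphi\rangle:\varphi\in\mathcal C_0(\X),\ |\varphi|\le1\}$.
Here $\langle\nu,\varphi\rangle:=\int\varphi\,d\nu$, and $\mathcal C_0(\X)$
consists of the continuous functions vanishing at infinity. The probability
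measures form a closed convex subset $\PX$. The Kantorovich--Wasserstein distance
$W_1(\nu,\rho)$ is the infimum of $\int|x-y|\,d\pi(x,y)$ over the couplings $\pi$
of $\nu$ and $\rho$. By a random measure we mean a measure-valued map $\nu$ such
that $\nu(B)$ is a random variable for every Borel set $B$. Its mean is defined
by $(\E\nu)(B):=\E[\nu(B)]$.

Besides Banach's fixed point theorem and Gronwall's lemma, we use two textbook
inequalities. Hoeffding's lemma \cite{Hoeffding} states that a real random
variable with $|D|\le r$ satisfies
\begin{equation}\label{eq:hoeffding}
\E e^{\lambda D}\le\exp(\lambda\E D+\lambda^2r^2/2),\qquad\lambda\in\R.
\end{equation}
Doob's inequality states that $\PP(\sup_{t\le\tau}Z_t\ge z)\le\E Z_\tau/z$ for
$z>0$ and every nonnegative right-continuous submartingale $Z$.

\subsection{The stochastic model}

The interaction is described by a stochastic kernel $\kappa$: for $x,y\in\X$ one
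has $\kappa(\cdot|x,y)\in\PX$, and $\kappa(B|x,y)$ is measurable in $(x,y)$ for
every Borel set $B$. Agent $a\in\{1,\dots,n\}$ has opinion $X^a_t$ at time
$t\ge0$, and the initial opinions are independent with common law $\mu\in\PX$.
The agents carry independent rate-$1$ Poisson clocks. When the clock of $a$
rings, at time $t$ say, an agent $b$ is drawn uniformly from $\{1,\dots,n\}$, and
$X^a_t$ is drawn from $\kappa(\cdot|X^a_{t^-},X^b_{t^-})$. The number
$\varsigma(t)$ of updates in $[0,t]$ is thus a Poisson process of rate $n$.

\subsection{The mean-field equation and main result}

Let $\mu^n_t:=n^{-1}\sum_a\delta_{X^a_t}$ be the empirical opinion distribution,
and let $M_k$ be its value after $k$ updates, so that $\mu^n_t=M_{\varsigma(t)}$.
For signed measures $\nu,\rho$, put
\[
Q(\nu,\rho):=\iint\kappa(\cdot|x,y)\,d\nu(x)\,d\rho(y),\qquad F(\nu):=Q(\nu,\nu).
\]
Given the past, update $k+1$ replaces an opinion of law $M_k$ by one of law
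$F(M_k)$. Hence, if $\mathcal G_k$ is the $\sigma$-algebra generated by the
opinions up to the $k$th update,
\begin{equation}\label{eq:chain}
\|M_{k+1}-M_k\|\le\frac2n,\qquad
\E[M_{k+1}|\mathcal G_k]=M_k+\frac1n\bigl(F(M_k)-M_k\bigr).
\end{equation}
The corresponding mean-field ODE is
\begin{equation}\label{eq:ODE}
\frac{d}{dt}\mu_t=F(\mu_t)-\mu_t .
\end{equation}
As in \cite{CF}, a solution is a family $\{\mu_t:t\ge0\}\subseteq\PX$ such that,
for all $\varphi\in\mathcal C_0(\X)$, the map $t\mapsto\langle\mu_t,\varphi\rangle$
is differentiable, with derivative $\langle F(\mu_t)-\mu_t,\varphi\rangle$ at each
$t>0$.

\begin{theorem}\label{thm:main}
Let $\kappa$ be any stochastic kernel, and let $\mu\in\PX$.
\begin{itemize}
\item[\rm(a)] The ODE {\rm(\ref{eq:ODE})} has exactly one solution with $\mu_0=\mu$.
\item[\rm(b)] Suppose that $\X$ has finite diameter $\Delta$, and let
$\tau,\eps>0$. Then, for all $n\ge n_0(\X,\tau,\eps)$,
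\[
\PP\Bigl(\sup_{t\in[0,\tau]}W_1(\mu^n_t,\mu_t)\ge\eps\Bigr)\le\exp(-K\eps^2n),
\qquad K:=\frac{e^{-2(\tau+1)}}{3200\,(\tau+1)\Delta^2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Since $\eps^2\ge\eps^3$ for $\eps\le1$, this contains Theorem~1 of \cite{CF}, where
$\kappa$ is Lipschitz and $\eps$ is small. The power $\eps^2$ cannot be improved,
already at $t=0$: for $\mu=(\delta_x+\delta_y)/2$ one has
$W_1(\mu^n_0,\mu)=|x-y|\,|\beta/n-1/2|$, with $\beta$ binomial of parameters
$(n,1/2)$. We have not tried to optimize $K$.
\end{remark}

Point (a) is proved in Section~\ref{sec:weak}, and point (b) in
Section~\ref{sec:conc}.

\section{Well-posedness and stability of the measure-valued ODE}\label{sec:ODE}

In this section, we construct the flow of (\ref{eq:ODE}) and study its action on
random initial conditions. All we use is that $F$ maps $\PX$ to itself, and that
$Q$ is bilinear with $\|Q(\nu,\rho)\|\le\|\nu\|\,\|\rho\|$. For $\nu,\rho\in\PX$
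and $\xi:=\nu-\rho$, bilinearity gives
\begin{equation}\label{eq:quadratic}
F(\nu)-F(\rho)=Q(\xi,\nu)+Q(\rho,\xi)=Q(\xi,\rho)+Q(\rho,\xi)+Q(\xi,\xi).
\end{equation}
By the first equality, $F$ is $2$-Lipschitz on $\PX$.

\subsection{Existence and uniqueness}\label{sec:weak}

\begin{proposition}\label{prop:ODE}
For every $\mu\in\PX$, the ODE {\rm(\ref{eq:ODE})} has a unique solution
$\mu_t=:S_t\mu$ with $\mu_0=\mu$. For $s,t\ge0$, one has $S_{t+s}=S_tS_s$ and
\begin{equation}\label{eq:taylor}
\|S_t\mu-S_s\mu\|\le2|t-s|,\qquad
\bigl\|S_t\mu-\mu-t\bigl(F(\mu)-\mu\bigr)\bigr\|\le3t^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\|F(\mu_t)-\mu_t\|\le2$, the mean value theorem shows that every solution
satisfies $\|\mu_t-\mu_s\|\le2|t-s|$. By differentiating
$e^t\langle\mu_t,\varphi\rangle$, one then sees that the solutions starting at
$\mu$ are exactly the norm-continuous curves in $\PX$ such that
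\begin{equation}\label{eq:duhamel}
\mu_t=e^{-t}\mu+\int_0^te^{s-t}F(\mu_s)\,ds,\qquad t\ge0.
\end{equation}
The norm-continuous curves in $\PX$ form a complete space for the distance
$\sup_{t\ge0}e^{-3t}\|\nu_t-\rho_t\|$. The right-hand side of (\ref{eq:duhamel}),
being an average of probability measures, maps this space to itself. Its Lipschitz
constant is at most $\sup_t2\int_0^te^{4(s-t)}ds=1/2$, so it has a unique fixed
point. Uniqueness gives $S_{t+s}=S_tS_s$. Finally, $\nu\mapsto F(\nu)-\nu$ is
$3$-Lipschitz, so the last norm in (\ref{eq:taylor}) is at most
$\int_0^t3\cdot2s\,ds=3t^2$.
\end{proof}

This proves point (a) of Theorem~\ref{thm:main}.

\subsection{Random initial conditions}

Let $\rho\in\PX$ be deterministic. We call a random probability measure $\nu$ an
\emph{$r$-perturbation} of $\rho$ if
\[
\|\nu-\rho\|\le r\quad\text{for every outcome},\qquad\text{and}\qquad
\|\E\nu-\rho\|\le r^2 .
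\]
Note that $(S_t\nu)(B)$ is jointly measurable in $t$ and the outcome, because this
is true of the Picard iterates of (\ref{eq:duhamel}) started from the constant
curve $\nu$. The next lemma is the key to the paper.

\begin{lemma}\label{lem:flow}
If $\nu$ is an $r$-perturbation of $\rho$, then $S_t\nu$ is an
$e^tr$-perturbation of $S_t\rho$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $\xi_t:=S_t\nu-S_t\rho$. By (\ref{eq:duhamel}),
\begin{equation}\label{eq:difference}
e^t\xi_t=\xi_0+\int_0^te^s\bigl(F(S_s\nu)-F(S_s\rho)\bigr)\,ds .
\end{equation}
Thus $e^t\|\xi_t\|\le r+2\int_0^te^s\|\xi_s\|\,ds$, and Gronwall's lemma gives
$\|\xi_t\|\le e^tr$.

Since $S_s\rho$ is deterministic, the second equality in (\ref{eq:quadratic}) gives
\[
\E\bigl[F(S_s\nu)-F(S_s\rho)\bigr]
=Q(\E\xi_s,S_s\rho)+Q(S_s\rho,\E\xi_s)+\E Q(\xi_s,\xi_s),
\]
which has norm at most $2\|\E\xi_s\|+e^{2s}r^2$. Taking means in
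(\ref{eq:difference}), we find that the continuous function
$u(t):=e^t\|\E\xi_t\|$ satisfies
\[
u(t)\le r^2+\int_0^t\bigl(2u(s)+e^{3s}r^2\bigr)\,ds .
\]
The function $e^{3t}r^2$ satisfies this relation with equality. Gronwall's lemma,
applied to the difference, gives $u(t)\le e^{3t}r^2$, that is,
$\|\E\xi_t\|\le(e^tr)^2$.
\end{proof}

\section{Concentration around the mean-field solution}\label{sec:conc}

In this section, we prove point (b) of Theorem~\ref{thm:main}. We begin by
extending the sequence $\{M_j\}$ to negative indices, so that its first $n$ steps
draw the initial opinions. For $-n\le j<0$, let $\mathcal G_j$ be generated by
$X^1_0,\dots,X^{n+j}_0$, and put
\[
M_j:=\mu+\frac1n\sum_{a=1}^{n+j}\bigl(\delta_{X^a_0}-\mu\bigr)\in\PX .
\]
Then $M_{-n}=\mu$, and the same formula at $j=0$ gives $M_0=\mu^n_0$. The new steps
take no time: to each index $j\ge-n$ we assign the time $t_j:=\max\{j,0\}/n$.

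\begin{lemma}\label{lem:step}
For every $j\ge-n$, conditionally on $\mathcal G_j$, the measure $M_{j+1}$ is a
$(4/n)$-perturbation of $S_{t_{j+1}-t_j}M_j$.
\end{lemma}

\begin{proof}
For $j<0$, the difference of the two measures is $(\delta_{X_0^{n+j+1}}-\mu)/n$,
which has norm at most $2/n$ and conditional mean zero. For $j\ge0$, it is
$M_{j+1}-S_{1/n}M_j$. By (\ref{eq:chain}) and (\ref{eq:taylor}), this has norm at
most $2/n+2/n$, and its conditional mean has norm at most $3/n^2$.
\end{proof}

The two lemmas give concentration for the mass of any one set.

\begin{proposition}\label{prop:set}
Let $T\ge1$ and $c:=e^{-2T}/(64T)$. For every integer $k\in[0,nT]$, Borel set
$B\subseteq\X$ and $\eta\in(0,1]$,
\[
\PP\bigl(M_k(B)-\mu_{k/n}(B)\ge\eta\bigr)\le3e^{-c\eta^2n}.
\]
\end{proposition}

\begin{proof}
For $-n\le j\le k$, let $Y_j:=(S_{t_k-t_j}M_j)(B)$ be the value of $M_k(B)$
predicted by the ODE after step $j$. Then $Y_{-n}=\mu_{k/n}(B)$ and $Y_k=M_k(B)$.
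For $j<k$, apply $S_{t_k-t_{j+1}}$ to the two measures of Lemma~\ref{lem:step}.
Lemma~\ref{lem:flow}, used under the conditional law given $\mathcal G_j$, yields
\[
|Y_{j+1}-Y_j|\le r,\qquad \E[Y_{j+1}-Y_j|\mathcal G_j]\le r^2,
\qquad\text{where } r:=4e^T/n .
\]
There are $n+k\le2nT$ increments. Applying (\ref{eq:hoeffding}) conditionally to
each in turn, and putting $v:=2nTr^2=1/(2cn)$, we get for $\lambda>0$
\[
\PP(Y_k-Y_{-n}\ge\eta)\le e^{-\lambda\eta}\,\E e^{\lambda(Y_k-Y_{-n})}
\le\exp\bigl(-\lambda\eta+v\lambda+v\lambda^2/2\bigr).
\]
For $\lambda=\eta/v$, the right-hand side equals $e^{\eta}e^{-c\eta^2n}$.
\end{proof}

It remains to pass from sets to $W_1$, and from update counts to time.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
As $W_1\le\Delta$, we may assume that $\eps\le\Delta$. Put $T:=\tau+1$ and
$\eta:=\eps/(5\Delta)$. Partition $\X$ into Borel cells $C_1,\dots,C_N$ of diameter
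at most $\eta\Delta$, and let $\mathcal U$ be the family of the $2^N$ unions of
cells. Given $\nu,\rho\in\PX$, couple a mass $\min\{\nu(C_i),\rho(C_i)\}$ inside
each cell $C_i$, and couple the remaining mass $\sum_i(\nu(C_i)-\rho(C_i))^+$
arbitrarily. This shows that
\begin{equation}\label{eq:partition}
W_1(\nu,\rho)\le\eta\Delta+\Delta\max_{B\in\mathcal U}\bigl(\nu(B)-\rho(B)\bigr).
\end{equation}

Next, let $\theta:=\eta/(2T)\le1$. At time $\tau$, the submartingales
$\exp(\pm\theta(\varsigma(t)-nt))$ have means
$\exp(n\tau(e^{\pm\theta}-1\mp\theta))\le\exp(nT\theta^2)$. By Doob's inequality,
\begin{equation}\label{eq:clock}
\PP\Bigl(\sup_{t\le\tau}|\varsigma(t)/n-t|\ge\eta\Bigr)
\le2e^{nT\theta^2-n\theta\eta}=2e^{-\eta^2n/(4T)}\le2e^{-c\eta^2n}.
\end{equation}

Suppose that the event in (\ref{eq:clock}) does not occur, and that neither does
the event in Proposition~\ref{prop:set} for any $k\in[0,nT]$ and $B\in\mathcal U$.
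For $t\le\tau$, the index $k:=\varsigma(t)$ satisfies $|k/n-t|\le\eta$, and hence
$k\le nT$. By (\ref{eq:taylor}), for all $B\in\mathcal U$,
\[
\mu^n_t(B)-\mu_t(B)\le M_k(B)-\mu_{k/n}(B)+\|\mu_{k/n}-\mu_t\|\le3\eta .
\]
Then (\ref{eq:partition}) gives $\sup_{t\le\tau}W_1(\mu^n_t,\mu_t)\le4\eta\Delta<\eps$.
Therefore, by the union bound,
\[
\PP\Bigl(\sup_{t\le\tau}W_1(\mu^n_t,\mu_t)\ge\eps\Bigr)
\le\bigl(2+3\cdot2^N(nT+1)\bigr)e^{-c\eta^2n}.
\]
Here $c\eta^2=2K\eps^2$. The prefactor is affine in $n$, so it is at most
$e^{K\eps^2n}$ once $n$ exceeds a threshold depending only on $\X$, $\tau$ and
$\eps$.
\end{proof}

\end{document}
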